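\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Homotopy Recovery of Definable Sets by Compact Telescopes:\\ the Gabrielov--Vorobjov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation of a set $S$, definable in an o-minimal structure, by the compact telescope $T_m$ of Gabrielov and Vorobjov (2009). This is a union of $m+1$ members of a two-parameter family of compact sets, taken at widely separated scales. Gabrielov and Vorobjov conjectured that $T_m$ has the homotopy and homology groups of $S$ below degree $m$, and that $T_m\simeq S$ when $m\ge\dim S$. Previous results treat separable families and dimension at most two.

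We prove the conjecture in every dimension for all families that are monotone in both parameters, and for all families of neighborhoods. This includes every family constructed by Gabrielov and Vorobjov, in particular those for projections. A condition of this kind is necessary: the axioms as originally printed admit a planar counterexample. Under those axioms alone, the homology of $S$ is still the image of the homology of one telescope in that of a larger one. The proof adapts the argument by which Brown et al.~(2021) recover a mapper cosheaf from nested estimates.
\end{abstract}

\section{Introduction}

Many tools of quantitative topology, such as critical point counts and the descent spectral sequence, work best for compact sets. The sets that arise from formulas are often not even locally closed. One therefore wants to replace a given set by a compact one that has the same topology and a description of about the same size. A triangulation gives a compact replacement, but with little control over its description.

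\citet{GV09} proposed a general construction. Write $S$ as an increasing union of compact sets $S_\delta$, and write each $S_\delta$ as a decreasing intersection of compact thickenings $S_{\delta,\e}$. The \emph{telescope} is
\[
T_m=S_{\delta_0,\e_0}\cup\dots\cup S_{\delta_m,\e_m},\qquad 0<\e_0\ll\delta_0\ll\dots\ll\e_m\ll\delta_m\ll1 .
\]
A single term can be a poor approximation. For instance, $S=[0,1]$ is the union of the disconnected sets $\{0\}\cup[\delta,1]$. The other terms are there to fill the gaps.

The construction commutes with projections. This gave the first singly exponential bounds on the Betti numbers of general sub-Pfaffian sets \citep{GV09}, extending \citet{GVZ04}, and later gave lower bounds for algebraic computation trees \citep{GV17}. These applications need only that $T_m$ has at least as much homology as $S$. Three questions concern the converse.
\begin{itemize}
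\item[Q1.] \textbf{Low degrees:} Do $T_m$ and $S$ have the same homotopy and homology groups in degrees below $m$?
\item[Q2.] \textbf{Homotopy type:} Is $T_m$ homotopy equivalent to $S$ when $m\ge\dim S$?
\item[Q3.] \textbf{Choice of thickening:} Do the answers depend on the sets $S_{\delta,\e}$?
\end{itemize}
The Gabrielov--Vorobjov conjecture \citep[Remark 1.11]{GV09} predicts positive answers to Q1 and Q2. We answer all three questions.

\para{Compact approximation and monotone families.}
\citet[Theorem 1.10]{GV09} constructed epimorphisms $\pi_k(T_m)\to\pi_k(S)$ and $H_k(T_m)\to H_k(S)$ for $k\le m$. They did so by nesting $T_m$ between combinatorial models built from a triangulation. They obtained the conjectured isomorphisms when the family $S_\delta$ is \emph{separable} with respect to the triangulation. This holds for the standard family of a quantifier-free formula, but not for general families.

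Basu, Gabrielov and Vorobjov approached the general case by seeking a triangulation on whose simplices $S_\delta$ takes one of finitely many standard forms. They developed a theory of monotone sets and maps for this purpose \citep{BGV13a,BGV13b}. They then constructed the triangulation in dimension at most two, and deduced the two-dimensional case of the conjecture \citep{BGV15}. To our knowledge, higher dimensions have remained open. Our proof does not require a normal form for the family.

\para{Inference from nested sets.}
Topological inference faces a similar difficulty, since an estimate of a space can have spurious homology. A standard remedy is to take the image of the homology of one estimate in that of a larger one \citep{Robins99,CL05,CEH07,BMT17}. \citet[Section 3]{BBMW} use this to recover an entire mapper cosheaf. They arrange the estimates and thickenings of the unknown space in a chain whose two-step inclusions induce isomorphisms. They do so over all members of a finite cover at once, so that the local comparisons assemble into a global one.

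We use both parts of that argument. Chains of nested sets show that all the topology of a telescope is carried by a compact set that does not depend on its parameters. We cover this compact set by finitely many balls, compare $T_m$ with $S$ over each ball, and glue. Each new term of the telescope gains one degree of connectivity, much as each new factor does in the join construction of \citet{Milnor56}.

\para{Contributions.}
We call a family \emph{coherent} if it satisfies a weak form of monotonicity in $\delta$ (Definition~\ref{def:coherent}). It suffices that $S_{\delta,\e}$ grows as $\delta$ decreases, or that $S_{\delta,\e}$ is a neighborhood of $S_\delta$.
\begin{itemize}
\item We prove the conjecture for all coherent families, in every dimension (Theorem~\ref{thm:main}). The range of degrees is sharp.
\item We deduce that the projection of a telescope recovers the homotopy type of the projected set. This gives an explicit elimination of existential quantifiers up to homotopy, in any prescribed range of degrees (Corollary~\ref{cor:proj}).
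\item We show that the conjecture is false if coherence is omitted, as it is in the printed axioms (Proposition~\ref{prop:counter}).
\item Without coherence, we recover the homology of $S$ from a nested pair of telescopes (Theorem~\ref{thm:image}).
\end{itemize}

\noindent\textbf{Theorem} (Theorem~\ref{thm:main}) \textit{Let $S$ be represented by a coherent family. For $0<\e_0\ll\delta_0\ll\dots\ll\e_m\ll\delta_m\ll1$, consider the inclusions
\[
T_m\ \hookleftarrow\ T_m\cap S\ \hookrightarrow\ S .
\]
The first is a homotopy equivalence and the second is $m$-connected. If $m\ge\dim S$, both are homotopy equivalences.}

\vspace{2mm}
The first inclusion is treated in Proposition~\ref{prop:inside}. The second depends on Proposition~\ref{prop:support}, which is the only step that uses coherence.

\para{Pictorial overview.}
Figure~\ref{fig:overview} shows two telescopes for a square with its bottom edge removed. They come from the same family $S_\delta$, which leaves a slit next to the left edge. In (a) the thickening is monotone. The second term closes the upper part of the slit, and the remaining notch does not affect the homotopy type. In (b) the thickening has a whisker that moves with $\delta$ and cuts off a hole. The hole approaches the missing edge as the parameters shrink, so coarser terms never reach it. Proposition~\ref{prop:support} rules out such escaping features for coherent families.

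\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\begin{scope}
\fill[black!18] (0,.5) rectangle (.15,4);
\fill[black!18] (.5,.5) rectangle (4,4);
\fill[black!45] (0,1.4) rectangle (.95,4);
\fill[black!45] (1.4,1.4) rectangle (4,4);
\draw[dotted] (0,0) rectangle (4,4);
\node at (2,-.45) {(a)};
\end{scope}
\begin{scope}[xshift=6.5cm]
\fill[black!18] (0,1) rectangle (.15,4);
\fill[black!18] (.5,.5) rectangle (4,4);
\draw[black!25,very thick] (.15,.5)--(0,.5)--(0,4);
\fill[black!45] (0,2.8) rectangle (.95,4);
\fill[black!45] (1.4,1.4) rectangle (4,4);
\draw[black!55,very thick] (.95,1.4)--(0,1.4)--(0,4);
\draw[dotted] (0,0) rectangle (4,4);
\draw[->] (-.6,2.1) node[left] {hole} --(.33,2.1);
\node at (2,-.45) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The telescope $T_1$ for $S=[0,1]\times(0,1]$, with $S_{\delta_0,\e_0}$ light and $S_{\delta_1,\e_1}$ dark. (a) The coherent family $([0,\e]\cup[\delta,1])\times[\delta,1]$. (b) The family of Proposition~\ref{prop:counter}.}
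\label{fig:overview}
\end{figure}

\section{Background}
\label{sec:background}

This section collects the facts we need from o-minimal geometry and homotopy theory. We fix an o-minimal expansion of the real field, and \emph{definable} means definable with parameters in this structure. The semialgebraic sets are one example. An \emph{equivalence} is a homotopy equivalence.

\subsection{Definable sets}

We use cell decomposition, definable choice, and the following two theorems \citep[Chapters 3, 6, 8 and 9]{vdD}.
\begin{itemize}
\item \emph{Triangulation.} A compact definable set is definably homeomorphic to a finite simplicial complex. Finitely many given definable subsets can be made unions of open simplices.
\item \emph{Hardt triviality.} The parameter space of a definable family has a finite definable partition such that, over each part, the family is definably homeomorphic to a product. The homeomorphisms commute with the projection to the parameter space, and can be chosen to respect finitely many definable subfamilies.
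\end{itemize}
Definable sets are finite-dimensional, metrizable and locally contractible, so they are absolute neighborhood retracts \citep{Hu}. Hence they have the homotopy type of CW complexes, and the inclusion of a relatively closed definable subset is a cofibration.

Let $G$ be a finite simplicial complex and let $X\subset G$ be a union of open simplices. The \emph{core} $C(X)$ is the full subcomplex of the barycentric subdivision spanned by the barycenters of the open simplices in $X$. The following lemma is standard.

\begin{lemma}\label{lem:core}
We have $C(X)\subset X$. There is an open neighborhood $U$ of $X$ in $G$ such that $Q\cap U$ deformation retracts onto $C(X)$ for every union of open simplices $Q\supset X$. In particular, $C(X)\subset X$ and $X\subset Q\cap U$ are equivalences.
\end{lemma}

\begin{proof}
Let $t_\sigma(x)$ be the barycentric coordinates of $x$ in the subdivision, indexed by the open simplices $\sigma$ of $G$. The point $x$ lies in the largest $\sigma$ with $t_\sigma(x)>0$. Put $w=\sum_{\sigma\subset X}t_\sigma$ and $U=\{w>0\}$. Then $C(X)=\{w=1\}\subset X\subset U$.

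Move each $x\in U$ linearly to the point with coordinates $t_\sigma(x)/w(x)$ for $\sigma\subset X$, and $0$ otherwise. Before the final time, the point stays in the same open simplex. At the final time it lies in $C(X)\subset Q$. So the deformation preserves $Q\cap U$. The choice $Q=X$ shows that $X$ itself deformation retracts onto $C(X)$.
\end{proof}

\subsection{Connectivity of pairs}

A pair $(X,A)$, or the inclusion $A\subset X$, is \emph{$m$-connected} if every map $(D^q,\partial D^q)\to(X,A)$ with $0\le q\le m$ is homotopic, through maps of pairs, to a map into $A$. For $m<0$ the condition is empty. For a general map, one uses its mapping cylinder. An $m$-connected map induces isomorphisms on $\pi_k$ and $H_k$ for $k<m$, and surjections for $k=m$. A map of definable sets is $\infty$-connected exactly when it is an equivalence.

We use three rules for definable sets, valid for $m\le\infty$.
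\begin{itemize}
\item \emph{Gluing.} Let $X=A\cup B$ and $X'=A'\cup B'$ be covers by relatively closed definable subsets, with $A'\subset A$ and $B'\subset B$. If $(A,A')$ and $(B,B')$ are $m$-connected and $(A\cap B,A'\cap B')$ is $(m-1)$-connected, then $(X,X')$ is $m$-connected.
\item \emph{Attachment.} If $A$ and $B$ are closed in $A\cup B$ and $(B,A\cap B)$ is $m$-connected, then so is $(A\cup B,A)$.
\item \emph{Cancellation.} Let $A\subset B\subset X$. If $(X,A)$ is $m$-connected and $(B,A)$ is $(m-1)$-connected, then $(X,B)$ is $m$-connected.
\end{itemize}
Gluing is \citet[Theorem 6.7.9]{tD}, applied after replacing the unions by double mapping cylinders. The cofibration property permits this replacement. Attachment is the case $A'=A$, $B'=A\cap B$. For cancellation, first deform the boundary of a disk from $B$ into $A$, and then deform the whole disk into $A$.

We also use the two-out-of-six property. It is the homotopical counterpart of the lemma on nested images in \citet[Section 3.2]{BBMW}.

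\begin{lemma}\label{lem:sandwich}
Let $A_1\subset A_2\subset A_3\subset A_4$. If $A_1\subset A_3$ and $A_2\subset A_4$ are equivalences, then all inclusions in the chain are equivalences.
\end{lemma}

\begin{proof}
The inclusion $A_2\subset A_3$ has a right homotopy inverse by the first hypothesis, and a left homotopy inverse by the second. So it is an equivalence, and the others follow.
\end{proof}

\subsection{Separated parameters}

\begin{definition}
A statement holds \emph{for separated} $p=(p_1,\dots,p_e)\in(0,1)^e$ if
\[
\exists a_1>0\ \ \forall p_1\in(0,a_1)\ \ \cdots\ \ \exists a_e>0\ \ \forall p_e\in(0,a_e):\ \text{the statement holds at }p .
\]
\end{definition}

Thus the parameters are listed from largest to smallest. Finitely many statements that hold for separated $p$ hold simultaneously for separated $p$. Parameters that do not occur in a statement can be inserted into the list or deleted from it.

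By Hardt triviality, any condition on the homeomorphism type of a finite tuple of members of definable families is a definable condition on $p$. For such a condition, each $a_i$ can be chosen as a definable function of $p_1,\dots,p_{i-1}$. Our conclusions therefore hold for $p_e\ll\dots\ll p_1\ll1$ in the sense of \citet[Definition 1.7]{GV09}.

The next lemma supplies the equivalences needed to apply Lemma~\ref{lem:sandwich}.

\begin{lemma}\label{lem:path}
Let $A_{s,p}$ be a definable family, with $s$ in a definable set $\Sigma$ and $p\in(0,1)^e$, where $e\ge0$. There is a finite definable partition of $\Sigma$ with the following property. Suppose that $\gamma:[0,1]\to\Sigma$ is a continuous path in one part, and that $A_{\gamma(0),p}\subset A_{\gamma(u),p}$ for all $u$ and $p$. Then $A_{\gamma(0),p}\subset A_{\gamma(1),p}$ is an equivalence for separated $p$.
\end{lemma}

\begin{proof}
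Take a cylindrical cell decomposition of $\Sigma\times(0,1)^e$, in the coordinate order $s,p_1,\dots,p_e$, such that the family is trivial over each cell. It induces a partition of $\Sigma$. Over a part $C$, choosing the lowest cell at every stage gives a cell
\[
C^+=\{(s,p): s\in C,\ \ 0<p_i<g_i(s,p_1,\dots,p_{i-1})\text{ for }1\le i\le e\},
\]
where the functions $g_i$ are positive and continuous. The image of $\gamma$ is compact. Minimizing $g_1,g_2,\dots$ over it in turn shows that $\gamma([0,1])\times\{p\}\subset C^+$ for separated $p$.

The trivialization over $C^+$ gives homeomorphisms $h_{s,p}:A_{s,p}\to F$ that are jointly continuous in the point and the parameters. The formula $h_{\gamma(u),p}(x)$ defines a homotopy of maps $A_{\gamma(0),p}\to F$. It starts at a homeomorphism. It ends at the inclusion followed by a homeomorphism.
\end{proof}

\section{Model}
\label{sec:model}

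We now describe the approximating families and prove two properties of their telescopes. Both proofs use chains of four nested sets.

\subsection{Setup}

Let $G\subset\R^n$ be compact and definable. The parameters $\delta$ and $\e$ range over $(0,1)$.

\begin{definition}[{\citealp[Definition 1.1]{GV09}}]\label{def:rep}
A \emph{representation} of $S\subset G$ consists of definable families $S_\delta$ and $S_{\delta,\e}$ of compact subsets of $G$. We require that $S_\delta\subset S_{\delta'}$ for $\delta'<\delta$, that $S=\bigcup_\delta S_\delta$, and that:
\begin{itemize}
\item[(i)] $S_{\delta,\e}\subset S_{\delta,\e'}$ for $\e<\e'$;
\item[(ii)] $S_\delta=\bigcap_\e S_{\delta,\e}$;
\item[(iii)] for each $\delta$, all sufficiently small $\delta'$, and all $\e'$, the set $S_{\delta',\e'}$ is a neighborhood of $S_\delta$ in $G$.
\end{itemize}
\end{definition}

By (i), (ii) and compactness, any neighborhood of $S_\delta$ contains $S_{\delta,\e}$ for small $\e$. We put
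\[
T_m=\bigcup_{i=0}^mS_{\delta_i,\e_i},\qquad P_m=S\cap T_m,\qquad T_{-1}=P_{-1}=\emptyset .
\]
The parameters of $T_m$ are always listed as $(\delta_m,\e_m,\dots,\delta_0,\e_0)$.

\begin{conjecture}[{\citealp[Remark 1.11]{GV09}}]\label{conj}
For separated parameters, $T_m$ and $S$ have isomorphic homotopy and homology groups in degrees below $m$. If $m\ge\dim S$, then $T_m\simeq S$.
\end{conjecture}

The original wording refers to particular homomorphisms, which we address in Remark~\ref{rem:maps}. The axioms say almost nothing about how the thickenings at nearby values of $\delta$ are related. The following condition fills this gap.

\begin{definition}\label{def:coherent}
A representation is \emph{coherent} if there is $\delta^*>0$ with the following property. For all $\delta'<\delta<\delta^*$ and all $\e'$, there is $\e$ such that
\[
S_{\delta,\e}\subset S_{t,\e'}\quad\text{for every }t\in[\delta',\delta].
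\]
\end{definition}

\begin{lemma}\label{lem:coherent}
A representation is coherent in each of the following cases:
\begin{itemize}
\item[(a)] it is \emph{monotone}, meaning that $S_{\delta,\e}\subset S_{\delta',\e}$ for $\delta'<\delta$;
\item[(b)] every $S_{\delta,\e}$ is a neighborhood of $S_\delta$ in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), take $\e=\e'$. In case (b), let $\rho(\delta,\e)>0$ be the supremum of the numbers $\rho\le1$ such that $S_{\delta,\e}$ contains the $\rho$-neighborhood of $S_\delta$ in $G$. This function is definable. By cell decomposition, it is continuous on a band $\{\delta<\delta^*,\ \e<g(\delta)\}$ with $g$ positive and continuous.

Let $\delta'<\delta<\delta^*$. By (i), we may assume that $\e'<\min_{[\delta',\delta]}g$. Then $\rho(t,\e')$ has a positive minimum $\rho_0$ for $t\in[\delta',\delta]$. Since $S_\delta\subset S_t$, each $S_{t,\e'}$ contains the open $\rho_0$-neighborhood of $S_\delta$. This neighborhood contains $S_{\delta,\e}$ for small $\e$.
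\end{proof}

\begin{example}[\citealp{GV09}]\label{ex:sign}
Let $S\subset\R^n$ be defined by a Boolean combination of conditions $h=0$ and $h>0$, with continuous definable functions $h:\R^n\to\R$. Write $S$ as a union of sets on which all these functions have fixed signs. In each such set, replace $h>0$ by $h\ge\delta$ and $h<0$ by $h\le-\delta$, and impose $|x|^2\le1/\delta$. This defines $S_\delta$. Also replacing $h=0$ by $|h|\le\e$ defines $S_{\delta,\e}$. The result is a monotone representation in the one-point compactification of $\R^n$.
\end{example}

The operations on representations in \citet[Lemmas 1.2--1.4]{GV09}, namely unions, intersections and images, all preserve monotonicity.

\begin{remark}\label{rem:restrict}
Let $B\subset G$ be compact and definable. The families $S_\delta\cap B$ and $S_{\delta,\e}\cap B$ represent $S\cap B$ in $B$, with telescope $T_m\cap B$. This restriction preserves coherence. So a statement proved for all representations, or for all coherent ones, holds simultaneously over finitely many fixed sets $B$.
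\end{remark}

\subsection{Approximation from inside}

A telescope need not be contained in $S$. We first show that the part outside $S$ can be discarded.

\begin{proposition}\label{prop:inside}
For every representation and every $m$, the inclusion $P_m\subset T_m$ is an equivalence for separated parameters.
\end{proposition}

We begin with a single term.

\begin{lemma}\label{lem:one}
For each $\delta$ and all sufficiently small $\e$, the inclusion $S\cap S_{\delta,\e}\subset S_{\delta,\e}$ is an equivalence.
\end{lemma}

\begin{proof}
Write $N_\e=S_{\delta,\e}$, and let $Q$ be either $S$ or $G$. By Lemma~\ref{lem:path} with $e=0$, the inclusion $Q\cap N_{\e'}\subset Q\cap N_\e$ is an equivalence whenever $\e$ is small and $\e'<\e$. Fix such an $\e$.

Triangulate $N_\e$ compatibly with $S_\delta$ and $S\cap N_\e$. Lemma~\ref{lem:core} gives a relatively open neighborhood $U$ of $S_\delta$ in $N_\e$ such that $S_\delta\subset Q\cap U$ is an equivalence. For small $\e'$ we have
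\[
S_\delta\ \subset\ Q\cap N_{\e'}\ \subset\ Q\cap U\ \subset\ Q\cap N_\e .
\]
By Lemma~\ref{lem:sandwich}, $S_\delta\subset Q\cap N_\e$ is an equivalence. This holds for both choices of $Q$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inside}]
We use induction on $m$, starting from $m=-1$. Fix $\delta_m$ and $\e_m$ as in Lemma~\ref{lem:one}, and put $N=S_{\delta_m,\e_m}$. For separated values of the remaining parameters, the inclusions
\[
S\cap N\subset N,\qquad S\cap T_{m-1}\subset T_{m-1},\qquad S\cap T_{m-1}\cap N\subset T_{m-1}\cap N
\]
are equivalences. The second is the induction hypothesis. The third is the induction hypothesis for the restriction to $N$. Since $T_m=T_{m-1}\cup N$, gluing completes the proof.
\end{proof}

\subsection{Compact supports}

Let $O$ be a definable open neighborhood of $S$ in $G$. For $r\ge0$, put
\[
K_r=\{x\in G:\dist(x,G\setminus O)\ge r\},
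\]
where the distance to the empty set is infinite. Then $K_0=G$. For $r>0$, the sets $K_r$ are compact subsets of $O$ whose interiors exhaust $O$.

If $r$ is chosen after the parameters of the telescope, we can simply arrange $P_m\subset K_r$. We need to choose $r$ first.

\begin{proposition}\label{prop:support}
Assume that the representation is coherent, and fix $m\ge-1$. For all sufficiently small $r>0$:
\begin{enumerate}
\item $S\cap K_r\subset S$ is an equivalence;
\item $P_m\cap K_r\subset P_m$ is an equivalence for separated parameters.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path}, $S\cap K_r\subset S\cap K_{r'}$ is an equivalence for small $r$ and $0<r'<r$. Every compact subset of $S$ lies in some $K_{r'}$ with $r'>0$. So $S\cap K_r\subset S$ is a weak equivalence, which proves the first statement.

We prove the second statement by induction on $m$. The case $m=-1$ is trivial. Let $p$ be the parameters of $P_{m-1}$, and put
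\[
A(r,\delta,\e)=\bigl(P_{m-1}\cup(S\cap S_{\delta,\e})\bigr)\cap K_r ,
\]
suppressing $p$ from the notation. There is $r_0>0$ for which the following three facts hold.
\begin{itemize}
\item[(A)] For each $r\ge0$ there is $d(r)>0$ with this property. Let $\delta'<\delta<d(r)$. For all small $\e'$, then all small $\e$, and then separated $p$, we have an inclusion $A(r,\delta,\e)\subset A(r,\delta',\e')$ that is an equivalence.
\item[(B)] Let $0<r'<r<r_0$. For separated $(\delta,\e,p)$, the inclusion $A(r,\delta,\e)\subset A(r',\delta,\e)$ is an equivalence.
\item[(C)] Let $0<r<r_0$ and suppose that $S_{\delta,\e}\subset K_r$. For separated $p$, the inclusion $A(r,\delta,\e)\subset A(0,\delta,\e)$ is an equivalence.
\end{itemize}

For (A), fix $r$ and apply Lemma~\ref{lem:path} with $s=(\delta,\e)$. One part of the partition contains a band $\{\delta<d(r),\ \e<g(\delta)\}$, with $g$ positive and continuous and $d(r)\le\delta^*$. Take $\e'<\min_{[\delta',\delta]}g$. Take $\e\le\e'$ small enough for Definition~\ref{def:coherent}. The polygonal path
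\[
(\delta,\e)\longrightarrow(\delta,\e')\longrightarrow(\delta',\e')
\]
stays in the band. By (i) and coherence, every set along it contains $A(r,\delta,\e)$. So Lemma~\ref{lem:path} gives (A).

Fact (B) is Lemma~\ref{lem:path} with $s=r$ and remaining parameters $(\delta,\e,p)$.

For (C), the set $A(0,\delta,\e)$ is the union of $A(r,\delta,\e)$ and $P_{m-1}$. These sets are closed in $S$, and their intersection is $P_{m-1}\cap K_r$. So (C) follows from the induction hypothesis by attachment.

We now alternate between decreasing $r$ and decreasing $\delta$. Fix any $0<r_1<r_0$ and any $\delta_1<\min\{d(r_1),d(0)\}$. In the rest of this proof, the subscripts $1$ and $2$ label successive choices. Choose, in this order:
\begin{enumerate}
\item $0<r_2<r_1$ such that $S_{\delta_1}$ lies in the interior of $K_{r_2}$;
\item $\delta_2<\delta_1$ small enough for (B) with the pair $r_1,r_2$;
\item $\e_2$ small enough for that instance of (B), and for (A) with the pair $\delta_1,\delta_2$ at both $r=r_1$ and $r=0$.
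\end{enumerate}
For all sufficiently small $\e_1$, both instances of (A) apply and $S_{\delta_1,\e_1}\subset K_{r_2}$. For separated $p$, consider the chain
\[
A(r_1,\delta_1,\e_1)\ \subset\ A(r_2,\delta_1,\e_1)\ \subset\ A(r_2,\delta_2,\e_2)\ \subset\ A(0,\delta_2,\e_2).
\]
The inclusion of the first set in the third factors through $A(r_1,\delta_2,\e_2)$. It is an equivalence by (A) and (B). The inclusion of the second set in the fourth factors through $A(0,\delta_1,\e_1)$. It is an equivalence by (C) and (A).

By Lemma~\ref{lem:sandwich}, the first inclusion of the chain is an equivalence. Composing it with (C) shows that $A(r_1,\delta_1,\e_1)\subset A(0,\delta_1,\e_1)$ is an equivalence. This holds for all small $\delta_1$, then all small $\e_1$, and then separated $p$. It is the second statement for $r=r_1$.
\end{proof}

\section{Main results}
\label{sec:main}

We first prove the conjecture for coherent representations and apply it to projections. We then determine what happens without coherence.

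\begin{theorem}\label{thm:main}
Let $S$ have a coherent representation, and let $m\ge0$. For separated parameters, $P_m\subset T_m$ is an equivalence and $P_m\subset S$ is $m$-connected. If $m\ge\dim S$, then $P_m\subset S$ is an equivalence. In particular, Conjecture~\ref{conj} holds for coherent representations.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:inside}. We prove that $(S,P_m)$ is $m$-connected by induction on $m$, for all coherent representations at once. The case $m=-1$ is vacuous. Let $m\ge0$, write $P'=P_{m-1}$, and let $p$ be the parameters of $P'$. Let $B(x,\rho)$ denote the closed ball in $G$ with center $x$ and radius $\rho$.

\emph{Step 1: a finite cover that is independent of the parameters.}
Apply Lemma~\ref{lem:path} to the families $S\cap B(x,\rho)$ and $P'\cap B(x,\rho)$, with $s=(x,\rho)\in S\times(0,1)$. Take a common refinement of the two partitions. By o-minimality and definable choice, there is a positive definable function $\rho(x)$ such that each segment $\{x\}\times(0,\rho(x)]$ lies in one part. So for each $x\in S$ and each $0<\rho'\le\rho(x)$, the inclusions
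\begin{equation}\label{eq:balls}
S\cap B(x,\rho')\subset S\cap B(x,\rho(x)),\qquad P'\cap B(x,\rho')\subset P'\cap B(x,\rho(x))
\end{equation}
are equivalences for separated $p$.

Let $O$ be the union, over $x\in S$, of the open balls in $G$ with center $x$ and radius $\rho(x)$. This is a definable open neighborhood of $S$. By Proposition~\ref{prop:support}, we can fix $r>0$ such that
\begin{equation}\label{eq:support}
S\cap K_r\subset S,\qquad P'\cap K_r\subset P'
\end{equation}
are equivalences for separated $p$. Since $K_r\subset O$ is compact, there are $x_1,\dots,x_\ell\in S$ with
\[
K_r\subset K:=B_1\cup\dots\cup B_\ell,\qquad B_j=B(x_j,\rho(x_j)).
\]

\emph{Step 2: the choice of parameters.}
The points $x_1,\dots,x_\ell$ lie in a common set $S_\delta$. By (iii), for all small $\delta_m$ and all $\e_m$, the set $N=S_{\delta_m,\e_m}$ is a neighborhood of each $x_j$. Fix any such $\delta_m$ and $\e_m$. Choose closed balls $b_j\subset N\cap B_j$ of positive radius centered at $x_j$.

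Let $\mathcal L$ be the finite collection generated by $G$, $N$, the $B_j$ and the $b_j$ under unions and intersections. By the induction hypothesis and Remark~\ref{rem:restrict}, for separated $p$,
\begin{equation}\label{eq:ind}
(S\cap B,\,P'\cap B)\text{ is $(m-1)$-connected for every }B\in\mathcal L .
\end{equation}
We take $p$ so that, in addition, \eqref{eq:support} consists of equivalences, as does \eqref{eq:balls} for each pair $b_j\subset B_j$.

Write $P=P_m=P'\cup(S\cap N)$. All subsets of $S$ used below are closed in $S$. Attachment, applied to \eqref{eq:ind} for $N\cap B$, shows that
\begin{equation}\label{eq:attach}
(P\cap B,\,P'\cap B)\text{ is $(m-1)$-connected for every }B\in\mathcal L .
\end{equation}
By \eqref{eq:ind}, \eqref{eq:attach} and cancellation,
\begin{equation}\label{eq:overlap}
(S\cap B,\,P\cap B)\text{ is $(m-1)$-connected for every }B\in\mathcal L .
\end{equation}

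\emph{Step 3: one more degree over each ball.}
Put $Z_j=(P'\cap B_j)\cup(S\cap b_j)$. Since $b_j\subset N$, we have
\[
P'\cap B_j\ \subset\ Z_j\ \subset\ P\cap B_j\ \subset\ S\cap B_j .
\]
The two pieces of $Z_j$ meet in $P'\cap b_j$. By the second equivalence in \eqref{eq:balls} and attachment, $S\cap b_j\subset Z_j$ is an equivalence. The first equivalence in \eqref{eq:balls} then shows that $Z_j\subset S\cap B_j$ is an equivalence.

By \eqref{eq:ind} for $b_j$ and attachment, $(Z_j,P'\cap B_j)$ is $(m-1)$-connected. Together with \eqref{eq:attach}, cancellation shows that $(P\cap B_j,Z_j)$ is $(m-1)$-connected. Now apply cancellation to $Z_j\subset P\cap B_j\subset S\cap B_j$. We obtain that $(S\cap B_j,P\cap B_j)$ is $m$-connected.

\emph{Step 4: passage from the balls to $S$.}
Add the balls one at a time. Each overlap $(B_1\cup\dots\cup B_{j-1})\cap B_j$ belongs to $\mathcal L$. So Step 3, \eqref{eq:overlap} and gluing show that $(S\cap K,P\cap K)$ is $m$-connected.

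Let $f:(D^q,\partial D^q)\to(S,P)$ be a map with $q\le m$. By \eqref{eq:attach} for $B=G$, its boundary can be deformed within $P$ into $P'$. Extending this homotopy over the disk, we may assume that $f$ maps into $(S,P')$.

By \eqref{eq:support} and the cofibration property, the inclusion $(S\cap K_r,P'\cap K_r)\subset(S,P')$ is a homotopy equivalence of pairs. Hence $f$ can be deformed into
\[
(S\cap K_r,\,P'\cap K_r)\ \subset\ (S\cap K,\,P\cap K).
\]
The last pair is $m$-connected, so $f$ can be deformed into $P\cap K$. Throughout these deformations the boundary stays in $P$. Thus $(S,P)$ is $m$-connected, and the induction is complete.

\emph{Step 5: the case $m\ge\dim S$.}
Triangulate $G$ compatibly with $S$ and $P$. By Lemma~\ref{lem:core}, the inclusions $C(S)\subset S$ and $C(P)\subset P$ are equivalences. So $(C(S),C(P))$ is an $m$-connected simplicial pair of dimension at most $\dim S\le m$. By the compression lemma \citep[Lemma 4.6]{Hatcher}, $C(S)$ deformation retracts onto $C(P)$. Hence $P\subset S$ is an equivalence.
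\end{proof}

\begin{remark}\label{rem:maps}
Let $U$ be an open neighborhood of $S$ such that $S\subset U$ is an equivalence, as in Lemma~\ref{lem:core}. For separated parameters we have $T_m\subset U$, and Theorem~\ref{thm:main} says that this inclusion is $m$-connected. The epimorphisms of \citet{GV09} come from including $T_m$ in a combinatorial model whose groups agree with those of $S$ below degree $m$. That model lies in the neighborhood $U$ given by their triangulation. So those epimorphisms are also injective below degree $m$.
\end{remark}

The following consequence holds in every o-minimal structure, whether or not its natural language admits quantifier elimination. Its second part uses the fibered join, which \citet{BZ10} applied to compact and to open sets.

\begin{corollary}\label{cor:proj}
Let $S\subset\R^a\times\R^b$ be defined by an arbitrary Boolean formula as in Example~\ref{ex:sign}, with telescope $T_m$. Let $\pi$ be the projection to $\R^a$. For separated parameters, the following hold.
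\begin{enumerate}
\item There is an $m$-connected map $\pi(T_m)\to\pi(S)$. It is an equivalence if $m\ge\dim\pi(S)$.
\item Let $J$ be the set of tuples $(x,y_0,\dots,y_m,\lambda)$, with $\lambda$ in the standard $m$-simplex, such that for every $j$,
\[
|y_j|^2\le1/\delta_0\qquad\text{and}\qquad\bigl(\lambda_j=0\ \text{ or }\ (x,y_j)\in T_m\bigr).
\]
Then $J$ is compact, is defined without quantifiers, and has an $m$-connected map to $\pi(S)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The families $\pi(S_\delta)$ and $\pi(S_{\delta,\e})$ represent $\pi(S)$ in the one-point compactification of $\R^a$. Condition (ii) follows from compactness, and (iii) follows because $\pi$ is open. This representation is monotone and its telescope is $\pi(T_m)$. So Lemma~\ref{lem:coherent} and Theorem~\ref{thm:main} give the first statement.

The set $J$ is closed and bounded, and it projects onto $\pi(T_m)$. We use the theorem of \citet{Smale57}: a continuous surjection of compact polyhedra with locally contractible, $(m-1)$-connected fibers is $m$-connected.

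Fix $x\in\pi(T_m)$ and let $F=\{y:(x,y)\in T_m\}$. The fiber of $J$ over $x$ maps onto the join of $m+1$ copies of $F$, by forgetting $y_j$ when $\lambda_j=0$. The fibers of this map are products of balls, so it is an equivalence. The join is $(m-1)$-connected because $F$ is nonempty \citep{Milnor56}. Hence $J\to\pi(T_m)$ is $m$-connected, and we compose it with the first map.
\end{proof}

Coherence cannot be dropped from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
There is a semialgebraic representation of a convex subset of the plane such that $H_1(T_m)\ne0$ for every $m\ge1$ and separated parameters. Hence Conjecture~\ref{conj} is false under Definition~\ref{def:rep} alone.
\end{proposition}

\begin{proof}
Let $G=[0,1]^2$ and $S=[0,1]\times(0,1]$. Put
\[
S_\delta=(\{0\}\cup[\delta,1])\times[\delta,1],\qquad
S_{\delta,\e}=S_\delta\cup\bigl([0,\e]\times(\{\delta\}\cup[2\delta,1])\bigr).
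\]
The sets $S_\delta$ increase to $S$, and (i) and (ii) are immediate. For $\delta'<\delta/2$, the set $([0,\e')\cup(\delta',1])\times(2\delta',1]$ is open in $G$ and lies between $S_\delta$ and $S_{\delta',\e'}$. This gives (iii).

Consider the rectangle $[0,\delta_0]\times[\delta_1,2\delta_1]$. Its vertical sides lie in $S_{\delta_0}$. Its horizontal sides lie in $S_{\delta_1,\e_1}$, because $\delta_0<\e_1$. So its boundary is a loop in $T_m$.

Let $c=(\delta_0/2,\,3\delta_1/2)$ be its center. We have $c\notin S_{\delta_0,\e_0}$, because $\e_0<\delta_0/2<\delta_0$. We have $c\notin S_{\delta_1,\e_1}$, because $c\in(0,\delta_1)\times(\delta_1,2\delta_1)$. For $i\ge2$ we have $c\notin S_{\delta_i,\e_i}$, because $3\delta_1/2<\delta_i$. The loop therefore winds once around a point outside $T_m$.
\end{proof}

This example is planar, and its family $S_\delta$ is of the simple type in Example~\ref{ex:sign}. A condition such as coherence must therefore be understood in the earlier statements for separable and two-dimensional families as well.

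For an arbitrary representation, the spurious classes can be removed by passing to an image, as in \citet{BBMW}.

\begin{theorem}\label{thm:image}
Let $S$ have any representation. Let $T_m$ and $T_m^+$ be telescopes with parameters $(\delta_i,\e_i)$ and $(\delta_i^+,\e_i^+)$, jointly separated in the order
\[
\cdots\ll\e_i\ll\e_i^+\ll\delta_i^+\ll\delta_i\ll\e_{i+1}\ll\cdots .
\]
Then $T_m\subset T_m^+$, and
\[
\im\bigl(H_k(T_m)\to H_k(T_m^+)\bigr)\cong H_k(S)
\]
for $k<m$, with any coefficient group. If $m\ge\dim S$, this holds for all $k$.
\end{theorem}

\begin{proof}
Let $M_{\delta,\e}$ be the closed $\e$-neighborhood of $S_\delta$ in $G$. This gives a second representation of $S$, which is monotone. Suppose that each of $X$ and $Y$ is one of the two families of thickenings. Then
\[
X_{\delta,\e}\subset Y_{\delta',\e'}\qquad\text{for }\e\ll\e'\ll\delta'\ll\delta,
\]
because $Y_{\delta',\e'}$ is a neighborhood of $S_\delta$ by (iii).

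At each level, insert auxiliary parameters in the order
\[
\e_i^a\ll\e_i\ll\e_i^b\ll\e_i^+\ll\delta_i^+\ll\delta_i^b\ll\delta_i\ll\delta_i^a .
\]
Let $T^a$ and $T^b$ be the telescopes of the family $M_{\delta,\e}$ with these parameters. Then $T^a\subset T_m\subset T^b\subset T_m^+$. Intersecting with $S$ gives
\[
P^a\subset P_m\subset P^b\subset P_m^+\subset S .
\]
In the stated degrees, Theorem~\ref{thm:main} shows that $H_k(P^a)\to H_k(S)$ and $H_k(P^b)\to H_k(S)$ are isomorphisms. So $H_k(P_m)\to H_k(P^b)$ is surjective and $H_k(P^b)\to H_k(P_m^+)$ is injective. The image of their composition is therefore isomorphic to $H_k(P^b)\cong H_k(S)$.

By Proposition~\ref{prop:inside}, we may replace $P_m\subset P_m^+$ by $T_m\subset T_m^+$. The conclusion does not involve the auxiliary parameters, so they can be deleted.
\end{proof}

\section{Discussion}

For coherent representations, the telescope recovers the homotopy type of a definable set in the range predicted by Gabrielov and Vorobjov. For arbitrary representations a single telescope can fail, but a nested pair still recovers the homology.

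\para{Sharpness.}
Let $S=G=[0,1]^d$, with $S_\delta=(\{0\}\cup[\delta,1])^d$ and $S_{\delta,\e}=([0,\e]\cup[\delta,1])^d$. Take $m=d-1$. A point lies outside $T_m$ exactly when each of the $d$ disjoint intervals $(\e_i,\delta_i)$ contains one of its coordinates. So $T_m$ is the cube with $d!$ open boxes removed, and these boxes have disjoint closures in its interior. The reduced homology of $T_m$ in degree $m$ has rank $d!$, while $S$ is contractible. Thus neither the connectivity nor the condition $m\ge\dim S$ in Theorem~\ref{thm:main} can be improved.

\para{Recovery over a cover.}
All comparison maps in Theorem~\ref{thm:main} are inclusions. By Remark~\ref{rem:restrict}, one telescope works simultaneously over any finite collection of compact definable sets $B$. For $k<m$, the diagrams $B\mapsto H_k(T_m\cap B)$ and $B\mapsto H_k(S\cap B)$ are therefore naturally isomorphic. In particular, $T_1$ already recovers the connected components of $S$ over a finite closed definable cover and over its intersections. These are the data from which a mapper complex is built.

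\para{Remaining questions.}
Our argument does not produce the triangulation of monotone families sought by \citet{BGV15}, and that problem is not settled here above dimension two. The thresholds for the parameters come from Hardt triviality and compactness, and we have not estimated them. Explicit thresholds for projections of semialgebraic sets would be useful in algorithms based on Corollary~\ref{cor:proj}.

\end{document}
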